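\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{obs}[thm]{Remark}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\spr}{\operatorname{spr}}

\title[Exact multiplicity for a fractional concave-convex problem]
{Exact multiplicity for a concave-convex problem involving the fractional Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count the positive solutions of $(-\Delta)^{\alpha/2}u=\lambda u^q+u^p$ in a ball, for the spectral fractional Laplacian. There are exactly two below the extremal value of $\lambda$, exactly one at that value, and none above it. This holds in every dimension, for all $0<\alpha<2$ and $0<q<1$, and for all $p>1$ up to and including the critical exponent. We also prove uniqueness at the extremal value in any smooth bounded domain, and uniqueness for the subcritical Lane--Emden equation in a ball.
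\end{abstract}

\maketitle

\section{Introduction}

Ambrosetti, Brezis and Cerami \cite{ABC} showed that the Dirichlet problem for
$$
-\Delta u=\lambda u^q+u^p,\qquad 0<q<1<p\le\tfrac{N+2}{N-2},
$$
has at least two positive solutions for every $\lambda>0$ below an extremal value. In a ball there are exactly two. This was proved for small $\lambda$ in \cite{APY}, for part of the range of exponents in \cite{OS}, and in general by Tang \cite{Tang}. All these proofs use the radial ordinary differential equation. The purpose of this paper is to obtain the exact count for the nonlocal problem
\begin{equation}\label{P}
\left\{\begin{array}{rcl@{\qquad}l}
(-\Delta)^{\alpha/2}u&=&f_\lambda(u):=\lambda u^q+u^p,\qquad u>0&\mbox{in }\Omega,\\
u&=&0&\mbox{on }\partial\Omega.
\end{array}\right.
\end{equation}
Throughout, $0<\alpha<2$, $0<q<1<p$, and $\Omega\subset\mathbb R^N$, $N\ge1$, is a smooth bounded domain. The operator is the spectral power of the Dirichlet Laplacian, and $G$ denotes its inverse.

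Problem \eqref{P} was studied by Br\"andle, Colorado and de Pablo \cite{BCP} for $N>\alpha$ and $p<\frac{N+\alpha}{N-\alpha}$. They found $\Lambda>0$ such that there are at least two solutions for $0<\lambda<\Lambda$, at least one for $\lambda=\Lambda$, and none for $\lambda>\Lambda$. The critical exponent was considered in \cite{BCPS}, and the integral fractional Laplacian in \cite{BCSS}. These results bound the number of solutions from below. We know of no earlier upper bound for that number when $\lambda\le\Lambda$.

By a \emph{solution} we mean a bounded positive function $u$ with $u=Gf_\lambda(u)$. For subcritical and critical $p$ these are the energy solutions of \cite{BCP,BCPS}, which are shown there to be bounded. The linearization at $u$ is described by the operator
$$
\cP\phi=G\big(f_\lambda'(u)\phi\big),
$$
acting on continuous functions with $|\phi|\le Cu$ (see also Remark~\ref{rem:space}). We call $u$ \emph{nondegenerate} if $1$ is not an eigenvalue of $\cP$. Its \emph{Morse index} is the number of eigenvalues greater than $1$, counted with multiplicity. We put
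$$
\Lambda=\sup\{\lambda>0:\ \mbox{\eqref{P} has a solution}\}.
$$
The main result is the following.

\begin{thm}\label{thm:main}
Let $\Omega$ be a ball and assume
\begin{equation}\label{sub}
(N-\alpha)\,p\le N+\alpha.
\end{equation}
Then $0<\Lambda<\infty$, and Problem \eqref{P} has
\begin{itemize}
\item[{\rm 1.}] exactly two solutions $u_\lambda<v_\lambda$ if $0<\lambda<\Lambda$; they are radially decreasing and nondegenerate, with Morse indices $0$ and $1$ respectively;
\item[{\rm 2.}] exactly one solution if $\lambda=\Lambda$;
\item[{\rm 3.}] no solution if $\lambda>\Lambda$.
\end{itemize}
\end{thm}

Part of this picture needs neither the symmetry of the domain nor \eqref{sub}.

\begin{thm}\label{thm:general}
For any smooth bounded domain $\Omega$ and any $p>1$ we have $0<\Lambda<\infty$, and:
\begin{itemize}
\item[{\rm 1.}] For $0<\lambda<\Lambda$ there is a minimal solution. It is nondegenerate, and it is the only solution of Morse index $0$.
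\item[{\rm 2.}] For $\lambda=\Lambda$ there is at most one solution.
\item[{\rm 3.}] If the solutions with $\lambda$ near $\Lambda$ are uniformly bounded, then there is exactly one solution for $\lambda=\Lambda$, and there are exactly two for each $\lambda<\Lambda$ close to $\Lambda$.
\end{itemize}
\end{thm}

In particular, the extremal solution found in \cite[Theorem 1.1]{BCP} is always unique. Theorem~\ref{thm:main} also settles the case $\lambda=0$.

\begin{thm}\label{thm:LE}
Let $\Omega$ be a ball and $(N-\alpha)p<N+\alpha$. Then $(-\Delta)^{\alpha/2}u=u^p$ has exactly one positive solution with zero boundary data. It is nondegenerate and has Morse index $1$.
\end{thm}

The closest uniqueness results concern the integral fractional Laplacian, which is a different operator in bounded domains and is not treated here. Ground states are unique in $\mathbb R^N$ \cite{FLS} and in balls \cite{DP,FW2}. For the Lane--Emden equation in a ball, uniqueness among \emph{all} positive solutions is known for $N=1$ \cite{FW1}, for $p$ near $1$ or $\alpha$ near $2$ \cite{DIS}, and for $p$ near the critical exponent \cite{DMIS}. For equations on the line see \cite{JZZ}. The obstacle in going beyond ground states is the lack of a bound for the Morse index of an arbitrary solution.

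Such a bound, Theorem~\ref{thm:index}, is the core of this paper. We write the linearized equation in terms of mass functions. The Wronskian of two mass functions is then the sum of a computable term and a nonlocal term, and the latter is nonnegative whenever their quotient is nondecreasing. A sliding argument shows that one particular quotient is increasing, and this yields a Poincar\'e inequality on a hyperplane.

Several ingredients have precedents. Mass variables were used to prove uniqueness for aggregation-diffusion equations in \cite{CCH,DYY}, and then in \cite{JZZ}; the pairwise use of the Cauchy--Schwarz inequality below is in the spirit of \cite{CCH}. Estimating a one-dimensional spectral gap through a monotone test function is a known device \cite{Chen}. The test functions $u$ and $x\cdot\nabla u$ are classical in the local theory, see for instance \cite{KL}.

Section~\ref{sect:green} lists some properties of $G$ in a general domain. Section~\ref{sect:ball} develops the radial linear theory. Section~\ref{sect:nonlinear} deals with Problem \eqref{P} and contains the proofs of Theorems~\ref{thm:main}--\ref{thm:LE}.

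\section{The Green operator in a bounded domain}\label{sect:green}

Let $s=\alpha/2$, let $R_\tau=(\tau-\Delta)^{-1}$ be the Dirichlet resolvent, and put $dm(\tau)=\pi^{-1}\sin(\pi s)\,\tau^{-s}d\tau$. Then
\begin{equation}\label{G}
G=\frac1{\Gamma(s)}\int_0^\infty t^{s-1}e^{t\Delta}\,dt=\int_0^\infty R_\tau\,dm(\tau).
\end{equation}
Let $(\lambda_1,\varphi_1)$, with $\varphi_1>0$, be the first Dirichlet eigenpair of $-\Delta$. We use the following standard facts.

The kernel of $G$ is symmetric, strictly positive, and increasing with the domain. If $N>\alpha$, it increases to the Riesz kernel $c|x-y|^{\alpha-N}$ as the domain exhausts $\mathbb R^N$. The operator $G$ is compact from $L^\infty(\Omega)$ into the continuous functions vanishing on $\partial\Omega$. If $0\le\psi\not\equiv0$, then $G\psi\ge c\varphi_1$ for some $c>0$. Finally, $G$ has the interior smoothing properties of a Riesz potential of order $\alpha$ (see \cite{CS}), so solutions of \eqref{P} are $C^\infty$ in $\Omega$.

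For a positive continuous function $v$, let $X_v$ be the Banach space of functions $\phi\in C(\Omega)$ with finite norm $\sup|\phi|/v$.

\begin{lemma}\label{lem:green}
{\rm (a)} $G$ is compact in $X_{\varphi_1}$, and $\sup G(\varphi_1\mathbf 1_A)/\varphi_1\to0$ as $|A|\to0$.

{\rm (b)} $G(\varphi_1^q)\le C\varphi_1$ if $q+\alpha>1$, and $G^k1\le C\varphi_1$ if $k\alpha>1$.
\end{lemma}

\begin{proof}
(a) Split the first integral in \eqref{G} at $t=\delta$. If $|\psi|\le\varphi_1$, the part $t<\delta$ applied to $\psi$ is bounded by $C\delta^s\varphi_1$. The other part maps $L^1(\Omega)$ boundedly into the functions of $C^2(\overline\Omega)$ that vanish on $\partial\Omega$, and this space embeds compactly in $X_{\varphi_1}$. Both assertions follow.

(b) We have $e^{t\Delta}1\le Ct^{-1/2}\varphi_1$ for $t\le1$ and $e^{t\Delta}1\le Ce^{-\lambda_1t}\varphi_1$ for $t\ge1$. Since $\varphi_1^q\le t^{(q-1)/2}\varphi_1+t^{q/2}$, also $e^{t\Delta}\varphi_1^q\le Ct^{(q-1)/2}\varphi_1$ for $t\le1$. Insert these bounds in the first formula of \eqref{G}, with $ks$ in place of $s$ for $G^k$.
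\end{proof}

\section{The Green operator in a ball}\label{sect:ball}

\subsection{Radial kernels}

In this section $\Omega=B$ is the unit ball, and all functions are radial and are written as functions of $r=|x|$. We put $\langle\chi,\psi\rangle=\int_0^1\chi\psi\,r^{N-1}dr$, and we call
$$
\Psi(r)=\int_0^r\psi(t)\,t^{N-1}dt
$$
the \emph{mass function} of $\psi$. Let $\cR$ be the class of radial functions in $L^1(B)\cap C^\infty(B)$. Let $\cD$ be the class of nonincreasing $n\in\cR\cap C(\overline B)$ with $n(1)=0$. If $n\in\cD$, then $-rn'\in\cR$, and we denote its mass function by $T_n$.

For $\tau>0$, let $I_\tau$ and $K_\tau$ solve $(r^{N-1}y')'=\tau r^{N-1}y$, with $I_\tau$ smooth and radial in $B$, and
$$
I_\tau(0)=1,\qquad K_\tau(1)=0,\qquad r^{N-1}(I_\tau'K_\tau-I_\tau K_\tau')=1.
$$
The function $I_\tau$ is a power series in $r^2$ with positive coefficients, while $K_\tau>0>K_\tau'$ in $(0,1)$. Writing $\wedge$ and $\vee$ for minimum and maximum,
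\begin{equation}\label{res}
R_\tau\psi(r)=\int_0^1I_\tau(r\wedge t)K_\tau(r\vee t)\,\psi(t)\,t^{N-1}dt.
\end{equation}
We introduce the positive symmetric kernels
$$
\kappa_\tau(r,t)=I_\tau'(r\wedge t)\,|K_\tau'(r\vee t)|,\qquad
J(r,t)=\int_0^\infty\tau^{-1}\kappa_\tau(r,t)\,dm(\tau).
$$

The integrals in $\tau$ below are justified by two observations. First, by the asymptotics of Bessel functions, $I_\tau(r)K_\tau(t)$, $\kappa_\tau(r,t)$, $I_\tau(r)/I_\tau(1)$ and their $r$-derivatives are $O(e^{-c\sqrt\tau})$, locally uniformly in $0\le r<t<1$. Second, for $\psi\in\cR$,
\begin{equation}\label{loc}
|R_\tau\psi|+|(R_\tau\psi)'|\le C/(1+\tau)\qquad\mbox{on compact subsets of }B.
\end{equation}
To see this, write $\psi=\psi_1+\psi_2$ with $\psi_1\in C_c^\infty(B)$ and $\psi_2$ supported near $\partial B$. The first observation applies to $\psi_2$. For $\psi_1$, use $\tau R_\tau\psi_1=\psi_1+R_\tau\Delta\psi_1$ and the uniform boundedness of $R_\tau:L^\infty\to C^1$.

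Differentiating \eqref{res} and integrating by parts gives
\begin{equation}\label{der}
(R_\tau\psi)'(r)=-r^{1-N}\Psi(r)+\int_0^1\kappa_\tau(r,t)\Psi(t)\,dt.
\end{equation}
For $n\in\cD$ we may integrate by parts in the other direction, using the equation for $I_\tau$ and $K_\tau$. This gives $-(R_\tau n)'(r)=\tau^{-1}\int_0^1\kappa_\tau(r,t)|n'(t)|t^{N-1}dt$, and so
\begin{equation}\label{mon}
-(Gn)'(r)=\int_0^1\frac{J(r,t)}t\,dT_n(t).
\end{equation}
Thus $G\cD\subset\cD$. Keeping only $1<\tau<2$ in the definition of $J$, we also get
\begin{equation}\label{hopf}
-(Gn)'(r)\ge cr\quad\mbox{in }(0,1),\qquad\mbox{with $c>0$ if }n\not\equiv0.
\end{equation}

The next lemma describes the effect of dilations.

\begin{lemma}\label{lem:scaling}
Let $0\not\equiv n\in\cD$ and $w=Gn$. There is $b\in C^1([0,1))$, with $b'>0$ in $(0,1)$, such that
$$
G(-rn')=-rw'+\alpha w-b.
$$
\end{lemma}

\begin{proof}
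Let $w_\tau=R_\tau n$. Then $(\tau-\Delta)(rw_\tau')=rn'+2(n-\tau w_\tau)$, and $rw_\tau'$ has the boundary value $w_\tau'(1)<0$. Since $\partial_\tau w_\tau=-R_\tau w_\tau$, it follows that
$$
rw_\tau'=R_\tau(rn')+2\partial_\tau(\tau w_\tau)-|w_\tau'(1)|\,I_\tau(r)/I_\tau(1).
$$
By \eqref{loc}, an integration by parts gives $\int\partial_\tau(\tau w_\tau)\,dm=s\int w_\tau\,dm$. The lemma follows with $b(r)=\int|w_\tau'(1)|\,I_\tau(r)/I_\tau(1)\,dm(\tau)$.
\end{proof}

For functions $\Phi,\Psi$ on $(0,1)$ and $0<\rho<1$, define
$$
\cC[\Phi,\Psi](\rho)=\int_0^\infty\Big(\iint_{r<\rho<t}\kappa_\tau(r,t)\big(\Phi(r)\Psi(t)-\Psi(r)\Phi(t)\big)\,dr\,dt\Big)\,dm(\tau).
$$
This expression is bilinear, and
\begin{equation}\label{sign}
\cC[\Phi,\Psi]\ge0\qquad\mbox{if $\Phi>0$ and $\Psi/\Phi$ is nondecreasing.}
\end{equation}
The next two lemmas show that it converges in all the cases that we need.

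\begin{lemma}\label{lem:flux}
If $\chi,\psi\in\cR$ have mass functions $\Phi,\Psi$, then
$$
\cC[\Phi,\Psi](\rho)=\int_0^\rho\big(\Phi\,(G\psi)'-\Psi\,(G\chi)'\big)\,dr.
$$
\end{lemma}

\begin{proof}
By \eqref{der},
$$
\big(\Phi(R_\tau\psi)'-\Psi(R_\tau\chi)'\big)(r)=\int_0^1\kappa_\tau(r,t)\big(\Phi(r)\Psi(t)-\Psi(r)\Phi(t)\big)\,dt.
$$
For fixed $\tau$ the integrand is bounded. When we integrate over $0<r<\rho$, the region $t<\rho$ cancels by antisymmetry. We then integrate in $\tau$, using \eqref{loc}.
\end{proof}

\begin{lemma}\label{lem:monotone}
{\rm (a)} If $n\in\cD$, then $\cC[1,T_n](\rho)\le\rho\,|(Gn)'(\rho)|$.

{\rm (b)} Let $n_1,n_2\in\cD$, with $n_2'<0$ and $n_1'/n_2'$ nonincreasing in $(0,1)$. Then
$$
T_{n_1}|(Gn_2)'|\ge T_{n_2}|(Gn_1)'|.
$$
\end{lemma}

\begin{proof}
(a) For $r<t$ put $D(r,t)=\int(I_\tau(r)-1)K_\tau(t)\,dm(\tau)$. We claim that
\begin{equation}\label{DJ}
D(r,t)\le\frac rt\,J(r,t).
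\end{equation}
Take $\tilde n\in\cD$ with $\tilde n'$ supported in $(r,1)$, and put $j(t)=-t\tilde n'(t)$ and $w=G\tilde n$. In Lemma~\ref{lem:scaling} the function $\alpha w-b$ is nonincreasing. Hence \eqref{res} and \eqref{mon} give
$$
\int D(r,x)\,dT_{\tilde n}(x)=Gj(r)-Gj(0)\le r|w'(r)|=\int\frac rx\,J(r,x)\,dT_{\tilde n}(x).
$$
Letting $dT_{\tilde n}$ tend to the Dirac mass at $t$ proves \eqref{DJ}.

Now write $T_n(t)-T_n(r)=\int_r^tdT_n(x)$ in the definition of $\cC[1,T_n]$. By Tonelli's theorem, \eqref{DJ} and \eqref{mon},
$$
\cC[1,T_n](\rho)=\int_0^1D(x\wedge\rho,x\vee\rho)\,dT_n(x)\le\int_0^1\frac\rho x\,J(\rho,x)\,dT_n(x)=\rho\,|(Gn)'(\rho)|.
$$

(b) Fix $\rho$, and let $a=T_{n_1}(\rho)/T_{n_2}(\rho)$. The function $\eta=n_1'/n_2'-a$ is nonincreasing, and $\int_0^\rho\eta\,dT_{n_2}=0$. So there is $x_0\in(0,\rho)$ with $\eta\ge0$ on $(0,x_0)$ and $\eta\le0$ on $(x_0,1)$. The function $k(x)=J(\rho,x)/x$ is positive, and it is nondecreasing on $(0,\rho)$ because $I_\tau'(x)/x$ is. By \eqref{mon},
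\[
|(Gn_1)'(\rho)|-a|(Gn_2)'(\rho)|=\int_0^1k\eta\,dT_{n_2}\le\int_0^\rho\big(k-k(x_0)\big)\eta\,dT_{n_2}\le0.\qedhere
\]
\end{proof}

\subsection{The linear problem}

Let $V\in C^\infty(B)$ be radial and positive. It may be unbounded, and no monotonicity is assumed. We write
$$
L\phi=\phi-G(V\phi),\qquad[\phi](r)=\int_0^rV\phi\,t^{N-1}dt.
$$
If $V\phi,V\psi\in\cR$, we define
$$
W(\phi,\psi)=[\phi]\psi-[\psi]\phi,\qquad
S(\phi,\psi)(\rho)=\int_0^\rho\big([\phi](L\psi)'-[\psi](L\phi)'\big)\,dr.
$$
Since $W(\phi,\psi)'=[\phi]\psi'-[\psi]\phi'$, Lemma~\ref{lem:flux} gives the Wronskian identity
\begin{equation}\label{wr}
W(\phi,\psi)=S(\phi,\psi)+\cC\big[[\phi],[\psi]\big].
\end{equation}
Moreover, for $\phi>0$,
\begin{equation}\label{quot}
\big([\psi]/[\phi]\big)'=Vr^{N-1}\,W(\phi,\psi)/[\phi]^2.
\end{equation}

The following sliding lemma transfers monotonicity from one quotient to another.

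\begin{lemma}\label{lem:sliding}
Let $\Psi,\Phi_0,\Phi_1\in C^1(0,1)$, with $\Phi_i>0$, and put
$$
W_i=\frac{\Phi_i\Psi'-\Psi\Phi_i'}{Vr^{N-1}},\qquad i=0,1.
$$
Assume that both $\cC[\Phi_i,\Psi]$ converge, and that in $(0,1)$
$$
W_0>0,\qquad W_0\ge\cC[\Phi_0,\Psi],\qquad W_1>\cC[\Phi_1,\Psi].
$$
If $W_1>0$ near $0$ and near $1$, then $W_1>0$ in $(0,1)$.
\end{lemma}

\begin{proof}
Otherwise $-W_1/W_0$ attains a maximum $a\ge0$ at some $\rho\in(0,1)$. Then $W_1+aW_0\ge0$, so $\Psi/(\Phi_1+a\Phi_0)$ is nondecreasing. By \eqref{sign},
$$
0=(W_1+aW_0)(\rho)>\cC[\Phi_1+a\Phi_0,\Psi](\rho)\ge0,
$$
which is absurd.
\end{proof}

A monotone quotient in turn gives positivity of $L$ on a hyperplane.

\begin{prop}\label{prop:criterion}
Let $h>0$ and $\zeta$ satisfy $Vh,V\zeta\in\cR$, with $h$ and $Vh$ bounded. Let $0\not\equiv E\in\cD$. Assume that
\begin{itemize}
\item[{\rm (i)}] $Lh+E\in\cD$;
\item[{\rm (ii)}] $W(h,\zeta)>0$ in $(0,1)$;
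\item[{\rm (iii)}] $S(h,\zeta)(\rho)>-\int_0^\rho[\zeta]\,|E'|\,dr\ge0$ for $0<\rho<1$.
\end{itemize}
Then $\langle V\phi,L\phi\rangle>0$ for every radial $\phi\in X_h\setminus\{0\}$ with $\langle V\phi,E\rangle=0$.
\end{prop}

\begin{proof}
Put $H=[h]$, $\mu=[\phi]/H$, $y=[\zeta]/H$ and $d\omega=H|E'|\,dr$. The functions $\mu$ and $y$ are bounded and $C^1$ in $(0,1)$, and $y'>0$ by (ii). The measure $\omega$ has finite positive mass $|\omega|$, and $\int\mu\,d\omega=\langle V\phi,E\rangle=0$. We abbreviate the three terms of \eqref{wr} for the pair $(h,\zeta)$ as $W$, $S$, $\cC$. By \eqref{sign} and (iii), $0\le\cC\le W$.

The bounded function $\psi=V(2\mu\phi-\mu^2h)$ has mass function $H\mu^2$, and $V\phi^2-h\psi=V(\phi-\mu h)^2$. For bounded $\chi_1,\chi_2$ with mass functions $\Phi_1,\Phi_2$, formula \eqref{der} gives
$$
\langle R_\tau\chi_1,\chi_2\rangle=\int_0^1\Phi_1\Phi_2\,r^{1-N}dr-\iint\kappa_\tau(r,t)\Phi_1(t)\Phi_2(r)\,dr\,dt.
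$$
We apply this to the pairs $(V\phi,V\phi)$ and $(Vh,\psi)$, subtract, and integrate in $\tau$. The result is
\begin{equation}\label{gsr}
\begin{aligned}
\langle V\phi,L\phi\rangle={}&\int_0^1V(\phi-\mu h)^2r^{N-1}dr+\langle Lh,\psi\rangle\\
&-\int_0^\infty\!\!\iint_{r<t}\kappa_\tau(r,t)H(r)H(t)\big(\mu(t)-\mu(r)\big)^2dr\,dt\,dm(\tau).
\end{aligned}
\end{equation}
Since $H\mu'=V(\phi-\mu h)r^{N-1}$, the first term equals $\int_0^1W\mu'^2/y'\,dr$, by \eqref{quot}. In particular this integral is finite. By (i), the second term is
$$
-\int_0^1(Lh)'H\mu^2\,dr\ge-\int\mu^2\,d\omega.
$$
For the third term we use the Cauchy--Schwarz inequality in the form
\begin{equation}\label{cs}
\big(\mu(t)-\mu(r)\big)^2\le\big(y(t)-y(r)\big)\int_r^t\frac{\mu'^2}{y'}\,d\rho.
\end{equation}
By Tonelli's theorem, the triple integral in \eqref{gsr} is then at most $\int_0^1\cC\,\mu'^2/y'\,d\rho$. Hence
\begin{equation}\label{lower}
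\langle V\phi,L\phi\rangle\ge\int_0^1S\,\frac{\mu'^2}{y'}\,d\rho-\int\mu^2\,d\omega.
\end{equation}

Let $\bar y=|\omega|^{-1}\int y\,d\omega$. Since $\mu$ has mean zero, another use of \eqref{cs} gives
$$
\int\mu^2d\omega=\frac1{|\omega|}\iint_{r<t}\big(\mu(t)-\mu(r)\big)^2d\omega(r)\,d\omega(t)
\le\int_0^1\frac{\mu'^2}{y'}(\rho)\Big(\int_0^\rho(\bar y-y)\,d\omega\Big)d\rho.
$$
Now $y\,d\omega=[\zeta]|E'|\,dr$. Letting $\rho\to1$ in (iii) shows that $\bar y\le0$, and then (iii) gives $\int_0^\rho(\bar y-y)\,d\omega<S(\rho)$. So the right-hand side of \eqref{lower} is positive unless $\mu$ is constant. In that case $\mu=0$, and hence $\phi=0$.
\end{proof}

\section{The nonlinear problem}\label{sect:nonlinear}

\subsection{General domains. Proof of Theorem~\ref{thm:general}}

In this subsection $\Omega$ and $p>1$ are arbitrary, and $\lambda>0$. We begin with the usual comparison principle for the concave problem, compare \cite{BK,BCP}.

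\begin{lemma}\label{lem:z}
There is a bounded positive function $z$ with $z=G(z^q)$. If $v$ is bounded and positive, then $v\ge G(v^q)$ implies $v\ge z$, and $v\le G(v^q)$ implies $v\le z$. In a ball, $z$ is radial and nonincreasing.
\end{lemma}

\begin{proof}
The map $v\mapsto G(v^q)$ is monotone and homogeneous of degree $q$. Its iterates $z_k$, starting at a small multiple of $\varphi_1$, increase to a fixed point $z$. Its iterates $\bar z_k$, starting at a large constant, decrease to a fixed point $\bar z\ge z$. The symmetry of $G$ gives $\int\bar zz^q=\int z\bar z^q$, so $z=\bar z$.

If $v\ge G(v^q)$, then $v\ge\delta z_0$ for some $\delta>0$, and hence $v\ge\delta^{q^k}z_k\to z$. The other implication follows in the same way, with $\bar z_k$. In the ball, every $z_k$ belongs to $\cD$.
\end{proof}

It follows that every solution satisfies
\begin{equation}\label{two}
\lambda^{\frac1{1-q}}z\le u\le\big(\lambda+\|u\|_\infty^{p-q}\big)^{\frac1{1-q}}z.
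\end{equation}
The lower bound also holds for supersolutions, that is, for bounded positive $v$ with $v\ge Gf_\lambda(v)$. Thus, whenever a supersolution exists, monotone iteration from the subsolution $\lambda^{1/(1-q)}z$ produces a minimal solution $u_\lambda$, which lies below every supersolution.

For small $\lambda$ the function $(2\lambda)^{1/(1-q)}z$ is a supersolution. So $\Lambda>0$, and $u_\lambda\to0$ uniformly as $\lambda\to0$. A solution is a supersolution for every smaller parameter, so $u_\lambda$ exists for all $\lambda<\Lambda$. Finally, every solution satisfies
\begin{equation}\label{test}
\int_\Omega f_\lambda(u)\varphi_1=\lambda_1^s\int_\Omega u\varphi_1.
\end{equation}
For large $\lambda$ we have $f_\lambda(t)>\lambda_1^st$ for all $t>0$, and therefore $\Lambda<\infty$.

Let $X=X_z$. By \eqref{two}, all solutions lie in the open cone $X^+=\{u\in X:\inf u/z>0\}$. The map
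$$
F(\lambda,u)=u-Gf_\lambda(u)
$$
is real analytic from $\mathbb R\times X^+$ to $X$, since $f_\lambda(zg)=z^q(\lambda g^q+z^{p-q}g^p)$ and $G(z^q)=z$. At a solution we write $V=f_\lambda'(u)$, so that $F_u=L=\mathrm{Id}-\cP$. The operator $\cP$ is positive, and it is symmetric for the product $\int_\Omega V\phi\psi$. We denote its spectral radius by $\spr\cP$.

\begin{lemma}\label{lem:fredholm}
{\rm (a)} At any solution, $\nu-\cP$ is Fredholm of index zero in $X$ for $\nu\ge1$. If $\spr\cP\ge1$, then $\spr\cP$ is an eigenvalue with a positive eigenfunction.

{\rm (b)} Let $u_j$ be uniformly bounded solutions with parameters $\lambda_j\to\lambda>0$. Then a subsequence converges in $X$ to a solution.
\end{lemma}

\begin{proof}
(a) We use the equivalent norm of $X_u$, and write $V=qf_\lambda(u)/u+(p-q)u^{p-1}$. The first summand gives an operator of norm $q$. Split the second one by a continuous cut-off into a piece supported in $\{u\le\varepsilon\}$ and a piece with compact support. The first piece gives an operator of norm at most $p\varepsilon^{p-q}/\lambda$. The second piece gives a compact operator, by Lemma~\ref{lem:green}(a) and the inclusion $X_{\varphi_1}\subset X$.

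Hence the essential spectral radius of $\cP$ is at most $q<1$, which gives the Fredholm property. By Nussbaum's form of the Krein--Rutman theorem \cite{Nu}, the spectral radius of a positive operator on a Banach lattice has a nonnegative eigenvector whenever it exceeds the essential spectral radius. This eigenvector is positive because the kernel of $G$ is positive.

(b) A subsequence converges uniformly to some $u$, which is a solution by \eqref{two}. The functions $g_j=\log(u_j/u)$ are bounded, and $f_{\lambda_j}(u_j)=f_\lambda(u)e^{qg_j+o(1)}$ uniformly in $\Omega$. Applying $G$ we get $\|g_j\|_\infty\le q\|g_j\|_\infty+o(1)$, so $g_j\to0$ uniformly.
\end{proof}

\begin{obs}\label{rem:space}
Since $\cP u\le pu$, Schur's test shows that $\cP$ is bounded and self-adjoint in $L^2(V\,dx)$, where $X$ is dense. An eigenfunction in that space with eigenvalue $\nu\ge1$ annihilates $(\nu-\cP)X$. By Lemma~\ref{lem:fredholm}(a), the corresponding eigenspaces in $X$ and in $L^2(V\,dx)$ therefore coincide.
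\end{obs}

Although $f_\lambda$ is not convex, $\log f_\lambda(t)$ is a convex function of $(\log\lambda,\log t)$. As in Kingman's argument \cite{Ki}, this kind of convexity is preserved by positive kernels. It replaces ordinary convexity in the turning point analysis of Crandall and Rabinowitz \cite{CR}.

\begin{lemma}\label{lem:fold}
Let $u$ be a solution with parameter $\lambda$.

{\rm (a)} If $u$ is minimal, then $\spr\cP\le1$. Otherwise $\spr\cP\ge1$.

{\rm (b)} If $\spr\cP=1$, then $\lambda=\Lambda$, and $u$ is the only solution for this parameter. Moreover, some neighborhood of $u$ in $X$ contains exactly two solutions for each parameter below $\Lambda$ and close to it.
\end{lemma}

\begin{proof}
Let $v$ be a solution with parameter $\lambda e^l$, and put $g=\log(v/u)$. Then
$$
e^{g(x)}=\frac1{u(x)}\,G\big(u^pe^{pg}+\lambda u^qe^{qg+l}\big)(x).
$$
The right-hand side is the mean of an exponential with respect to a probability measure on two copies of $\Omega$. By Jensen's inequality,
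\begin{equation}\label{jensen}
L(ug)\ge l\,G(\lambda u^q).
\end{equation}
If $l=0$, equality at a point forces $pg$ and $qg$ to equal one and the same constant, and so $v=u$.

(a) If $u$ is not minimal, take $v=u_\lambda$. Then $0\le-ug\le\cP(-ug)$ and $g\not\equiv0$, whence $\spr\cP\ge1$.

Now let $u$ be minimal, and suppose that $\nu=\spr\cP>1$. Take an eigenfunction $0<e\le u$. For $0<\varepsilon\le1/2$, Taylor's formula gives $f_\lambda(u-\varepsilon e)\le f_\lambda(u)-\varepsilon(1-C\varepsilon)Ve$. Hence
$$
Gf_\lambda(u-\varepsilon e)\le u-\varepsilon(1-C\varepsilon)\nu e\le u-\varepsilon e
$$
for small $\varepsilon$. This is a supersolution below $u$, a contradiction.

(b) There is $e>0$ with $Le=0$, and then $\int Ve\,L\phi=0$ for all $\phi\in X$. Applied to \eqref{jensen}, this shows that $l\le0$, and that $v=u$ if $l=0$. The first assertion follows.

If $L\phi=0$ and $\phi$ changed sign, then $L|\phi|<0$ in $\Omega$, which is impossible. So $\ker L=\mathbb Re$, and the range of $L$ is $\{\phi:\int Ve\phi=0\}$. This range does not contain $F_\lambda=-G(u^q)$. By the implicit function theorem, the zeros of $F$ near $(\Lambda,u)$ form an embedded analytic arc $(\lambda(t),u(t))$, passing through $(\Lambda,u)$ at $t=0$. We have shown that $\lambda(t)<\Lambda$ for $t\ne0$. Being analytic, $\lambda(t)$ is then strictly monotone on each side of $t=0$, for $|t|$ small. This proves the second assertion.
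\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
For $\lambda<\Lambda$, Lemma~\ref{lem:fold} gives $\spr\cP<1$ at the minimal solution and $\spr\cP>1$ at any other solution. Together with Lemma~\ref{lem:fredholm}(a), this proves statement 1.

If there is a solution for $\lambda=\Lambda$, consider the minimal one. There $L$ is not invertible, for otherwise the implicit function theorem would give solutions with $\lambda>\Lambda$. Hence $\spr\cP=1$, and Lemma~\ref{lem:fold}(b) proves statement 2.

Under the assumption of statement 3, Lemma~\ref{lem:fredholm}(b) shows that there is a solution for $\lambda=\Lambda$. As this solution is unique, all solutions converge to it in $X$ as $\lambda\to\Lambda$. We conclude by Lemma~\ref{lem:fold}(b).
\end{proof}

\subsection{Radial symmetry}

From now on $\Omega=B$, which is no restriction by scaling, and we also allow $\lambda=0$. In that case $u\le CGu$, so $u\le C_kG^k1$ for every $k$, and Lemma~\ref{lem:green}(b) gives
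\begin{equation}\label{zero}
c\varphi_1\le u\le C\varphi_1\qquad\mbox{if }\lambda=0.
\end{equation}
Since $f_\lambda$ is not Lipschitz, we give the details of the moving plane argument, in the integral form of \cite{CLO}. For $0\le l<1$, let $\Sigma_l=\{x\in B:x_1>l\}$, and let $G_l$ be the operator \eqref{G} for the domain $\Sigma_l$.

\begin{lemma}\label{lem:radial}
Every solution with $\lambda\ge0$ belongs to $\cD$.
\end{lemma}

\begin{proof}
Let $0<l<1$, and write $\psi^l$ for the reflection of $\psi$ across $\{x_1=l\}$. Put $n=f_\lambda(u)$. The function $w=(R_\tau n)^l-R_\tau n$ solves $(\tau-\Delta)w=n^l-n$ in $\Sigma_l$, with nonnegative and nontrivial boundary data. Using the maximum principle and integrating in $\tau$, we get
\begin{equation}\label{refl}
u-u^l<G_l(n-n^l)\qquad\mbox{in }\Sigma_l.
\end{equation}

Let $A_l=\{x\in\Sigma_l:u>u^l\}$ and $\theta=\sup_{\Sigma_l}(u-u^l)_+/u$. By \eqref{two} or \eqref{zero}, $u$ is comparable to a radial nonincreasing function. So $\theta\le\theta_0<1$, with $\theta_0$ independent of $l$. There is $q'<1$ such that $1-(1-t)^q\le q't$ on $[0,\theta_0]$. Therefore $n-n^l\le\theta\,(q'\lambda u^q+pu^p\mathbf 1_{A_l})$, and \eqref{refl} gives
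$$
\theta\le\theta\,\big(q'+p\sup G(u^p\mathbf 1_{A_l})/u\big).
$$
For every $\varepsilon>0$ we have $u^p\le\varepsilon\lambda u^q+C_\varepsilon\varphi_1$. By Lemma~\ref{lem:green}(a), there is thus $\delta>0$ such that $|A_l|<\delta$ implies $A_l=\emptyset$.

The set of $l\in(0,1)$ with $A_l=\emptyset$ is closed, and it contains all $l$ near $1$. It is also open: if $A_l=\emptyset$, then $u<u^l$ in $\Sigma_l$ by \eqref{refl}, and so $|A_{l'}|<\delta$ for $l'$ near $l$. Hence this set is $(0,1)$. As the direction is arbitrary, $u$ is radial and nonincreasing.
\end{proof}

\subsection{A bound for the Morse index}

\begin{thm}\label{thm:index}
Assume \eqref{sub}, and let $u$ be any solution in $B$ with $\lambda\ge0$. Then $\cP$ has at most one eigenvalue in $[1,\infty)$ on $X_u$, counted with multiplicity.
\end{thm}

We shall apply Proposition~\ref{prop:criterion} with $V=f_\lambda'(u)$. Put
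$$
n_1=u^p,\qquad n_2=\lambda u^q,\qquad w_i=Gn_i,\qquad T_i=T_{n_i},
$$
and let $M_i$ be the mass function of $n_i$. The functions $n_i$ and $w_i$ belong to $\cD$, and $u=w_1+w_2$. We also put
$$
\beta=\frac\alpha{p-1},\qquad\sigma=-ru',\qquad\zeta=\sigma-\beta u,
$$
$$
h=\frac{n_1+qn_2}V,\qquad E=u-h=\frac{(p-1)u^p}V=\frac{(p-1)u}{p+q\lambda u^{q-p}}.
$$
Note that $E$ is an increasing function of $u$, so $E\in\cD$. Also $u/p\le h\le u$, and $h/u$ is nondecreasing in $r$. The relevant mass functions are
$$
U:=[u]=pM_1+qM_2,\qquad H:=[h]=M_1+qM_2,\qquad T:=[\sigma]=T_1+T_2.
$$
Let $b$ be given by Lemma~\ref{lem:scaling} for $n=f_\lambda(u)$. Since $V\sigma=-rn'$, we have
\begin{equation}\label{Ls}
\begin{aligned}
Lu&=-(p-1)u+(p-q)w_2,&\qquad L\sigma&=b-\alpha u,\\
Lh&=-E+(1-q)w_2,&L\zeta&=b-\beta(p-q)w_2.
\end{aligned}
\end{equation}

Assumption \eqref{sub} is equivalent to $\beta\ge N/(p+1)$. It enters the proof only through the next lemma.

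\begin{lemma}\label{lem:poh}
Let $0<\rho<1$, and let $\eta\ge0$ be continuous and nondecreasing on $[u(\rho),u(0)]$. Then
$$
\int_0^\rho u^p\,\eta(u)\,(\beta u-\sigma)\,r^{N-1}dr\ge0.
$$
\end{lemma}

\begin{proof}
The function $P(t)=\int_{u(\rho)}^ty^p\eta(y)\,dy$ satisfies $P(t)\le t^{p+1}\eta(t)/(p+1)$. Integrating by parts,
\[
\int_0^\rho u^p\eta(u)\,\sigma\,r^{N-1}dr=N\int_0^\rho P(u)\,r^{N-1}dr\le\beta\int_0^\rho u^{p+1}\eta(u)\,r^{N-1}dr.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:S}
For $0<\rho<1$,
$$
S(u,\sigma)(\rho)>0,\qquad S(h,\zeta)(\rho)>-\int_0^\rho[\zeta]\,|E'|\,dr\ge0.
$$
\end{lemma}

\begin{proof}
By \eqref{Ls}, the integrand of $S(u,\sigma)$ is
$$
Ub'+\big(\alpha U-(p-1)T\big)|u'|+(p-q)T|w_2'|.
$$
Since $b'>0$, $U\ge pM_1$, $p-q>p-1$ and $|u'|=|w_1'|+|w_2'|$, this is greater than
$$
(p-1)\big(\beta pM_1-T_1\big)|u'|+(p-1)\big(T_1|w_2'|-T_2|w_1'|\big).
$$
The second term vanishes if $\lambda=0$. If $\lambda>0$ it is nonnegative by Lemma~\ref{lem:monotone}(b), because $n_1'/n_2'=pu^{p-q}/(q\lambda)$ is nonincreasing. In the first term, $\beta pM_1-T_1$ is the mass function of $pu^{p-1}(\beta u-\sigma)$. So an integration by parts and Lemma~\ref{lem:poh} give
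$$
\int_0^\rho\big(\beta pM_1-T_1\big)|u'|\,dr=p\int_0^\rho u^p\Big(1-\frac{u(\rho)}u\Big)(\beta u-\sigma)\,r^{N-1}dr\ge0.
$$
This proves the first assertion.

By \eqref{Ls}, the integrand of $S(h,\zeta)$ is
$$
Hb'+\big(\beta(p-q)H+(1-q)[\zeta]\big)|w_2'|-[\zeta]\,|E'|.
$$
Since $[\zeta]=T-\beta U$ and $(p-q)H-(1-q)U=q(p-1)(M_1+M_2)$, we find
$$
\beta(p-q)H+(1-q)[\zeta]=\alpha q(M_1+M_2)+(1-q)T\ge0.
$$
This gives the strict inequality in the second assertion. Finally, as $VE=(p-1)u^p$,
$$
-\int_0^\rho[\zeta]\,|E'|\,dr=(p-1)\int_0^\rho u^p\Big(1-\frac{E(\rho)}E\Big)(\beta u-\sigma)\,r^{N-1}dr.
$$
This is nonnegative by Lemma~\ref{lem:poh}, because $E$ is an increasing function of $u$.
\end{proof}

\begin{lemma}\label{lem:W}
We have $W(u,\sigma)>0$ and $W(h,\zeta)>0$ in $(0,1)$. In particular, $T/U$ is increasing and $-ru'/u>T/U$.
\end{lemma}

\begin{proof}
We first look at the endpoints. By \eqref{hopf}, $\sigma\ge cr^2$ in $(0,1)$, so $\sigma=(\sigma_0+o(1))r^2$ as $r\to0$, with $\sigma_0>0$. Let $\phi$ be $u$ or $h$. Near $r=0$,
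$$
W(\phi,\sigma)=V(0)\phi(0)\sigma_0\,r^{N+2}\Big(\frac1N-\frac1{N+2}+o(1)\Big)>0.
$$
Near $r=1$ we also have $W(\phi,\sigma)>0$, since $[\phi]\sigma$ stays away from zero while $T\phi\to0$. Moreover $W(u,h)\ge0$, because $h/u$ is nondecreasing. Hence $W(h,\zeta)=W(h,\sigma)+\beta W(u,h)$ is positive near both endpoints too.

We now use Lemma~\ref{lem:sliding} twice. First take $\Psi=T$, $\Phi_0=1$ and $\Phi_1=U$. Then $W_0=\sigma>0$, and $W_0\ge\cC[1,T]$ by Lemma~\ref{lem:monotone}(a). Also $W_1=W(u,\sigma)>\cC[U,T]$, by \eqref{wr} and Lemma~\ref{lem:S}. We conclude that $W(u,\sigma)>0$.

Next take $\Psi=[\zeta]$, $\Phi_0=U$ and $\Phi_1=H$. Then $W_0=W(u,\zeta)=W(u,\sigma)>0$ and $W_1=W(h,\zeta)$. Since $S(u,\zeta)=S(u,\sigma)>0$ and $S(h,\zeta)>0$, identity \eqref{wr} gives the other two hypotheses. We conclude that $W(h,\zeta)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:index}]
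Let $\cP\phi=\nu\phi$ with $\nu\ge1$. We first show that $\phi$ is radial, by the classical comparison with a derivative of $u$; compare \cite{FW1}.

In the half ball $\Sigma_0$ let $\xi=-\partial_1u>0$, and note that $V\xi=-\partial_1f_\lambda(u)\in L^1$. The function $w=-\partial_1R_\tau f_\lambda(u)$ solves $(\tau-\Delta)w=V\xi$ in $\Sigma_0$, with nonnegative and nontrivial boundary data. Integration in $\tau$ gives $\xi>G_0(V\xi)$. The odd part $\phi_o$ of $\phi$ with respect to $x_1$ satisfies $\nu\phi_o=G_0(V\phi_o)$ in $\Sigma_0$. If $\phi_o\not\equiv0$, then
$$
\nu\int_{\Sigma_0}V\xi\,|\phi_o|\le\int_{\Sigma_0}V|\phi_o|\,G_0(V\xi)<\int_{\Sigma_0}V\xi\,|\phi_o|,
$$
which is impossible. As the direction is arbitrary, $\phi$ is radial.

By \eqref{Ls} and Lemmas~\ref{lem:S} and~\ref{lem:W}, Proposition~\ref{prop:criterion} applies. It shows that
$$
\langle V\phi,L\phi\rangle>0\qquad\mbox{for all radial $\phi\in X_u\setminus\{0\}$ with }\int_Bu^p\phi=0.
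$$
By the symmetry of $\cP$, this quadratic form is nonpositive on the span of the eigenfunctions with eigenvalues $\nu\ge1$. So that span has dimension at most one.
\end{proof}

\subsection{A uniform bound}

We use the rescaling method of \cite{GS}, together with the following classification theorem.

\begin{thm}[\cite{CLO} and {\cite[Theorems 1.1 and 1.4]{Li}}]\label{thm:liouville}
Let $0<\alpha<N$, $1<p\le\frac{N+\alpha}{N-\alpha}$ and $c>0$. Let $w$ be positive and locally bounded, and suppose that
$$
w(x)=c\int_{\mathbb R^N}|x-y|^{\alpha-N}w(y)^p\,dy\qquad\mbox{for all }x\in\mathbb R^N.
$$
Then $p=\frac{N+\alpha}{N-\alpha}$, and $w(x)=a(d+|x-x_0|^2)^{-(N-\alpha)/2}$ for some $a,d>0$ and $x_0\in\mathbb R^N$.
\end{thm}

At the critical exponent this theorem does not exclude blow-up. There we use Lemma~\ref{lem:W} as well.

\begin{prop}\label{prop:bound}
Assume \eqref{sub}, and let $\lambda_0>0$. Then the solutions in $B$ with $\lambda_0\le\lambda\le\Lambda$ are uniformly bounded.
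\end{prop}

\begin{proof}
Suppose first that $N=1\le\alpha$. By \eqref{test} and Jensen's inequality, $\int f_\lambda(u)\varphi_1\le C$. As $f_\lambda(u)\in\cD$, it follows that $\|f_\lambda(u)\|_1\le C$. By \eqref{G}, the kernel of $G$ has at most a logarithmic singularity. So $u$ is bounded in $L^{2p}$, and then in $L^\infty$.

Now let $N>\alpha$, and suppose that $\gamma_j=u_j(0)\to\infty$ for some solutions $u_j$ with parameters $\lambda_j\in[\lambda_0,\Lambda]$. Put $\varepsilon_j=\gamma_j^{-1/\beta}$ and $\tilde u_j(x)=u_j(\varepsilon_jx)/\gamma_j$. Then
$$
\tilde u_j=\widetilde G_j\tilde n_j,\qquad\tilde n_j=\tilde u_j^p+\lambda_j\gamma_j^{q-p}\tilde u_j^q,
$$
where $\widetilde G_j$ is the Green operator of $B_{1/\varepsilon_j}$. By Helly's theorem, a subsequence of $\tilde u_j$ converges pointwise to a radial nonincreasing function $w\ge0$ with $w(0)=1$.

Fix $R>0$. By \eqref{res}, the function $\widetilde G_j(\tilde n_j\mathbf 1_{\{|y|>R\}})$ is radially nondecreasing in $B_R$, so it is at most $\tilde u_j(R)$ there. By dominated convergence,
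$$
0\le w(x)-c\int_{B_R}|x-y|^{\alpha-N}w(y)^p\,dy\le w(R)\qquad\mbox{for }|x|<R.
$$
The first inequality at $x=0$ gives $R^\alpha w(R)^p\le C$. Letting $R\to\infty$, we see that $w$ solves the integral equation of Theorem~\ref{thm:liouville}. Since $w(0)=1$, it is positive. Hence $p=\frac{N+\alpha}{N-\alpha}$, and $w(R)^p=O(R^{-N-\alpha})$.

Let $T^{(j)}$ and $U^{(j)}$ be the functions $T$ and $U$ associated with $u_j$. Since $T=N(M_1+M_2)-r^Nf_\lambda(u)$,
$$
\lim_{j\to\infty}\frac{T^{(j)}}{U^{(j)}}(\varepsilon_jR)=\frac Np-\frac{R^Nw(R)^p}{p\int_0^Rw^pr^{N-1}dr},
$$
and the right-hand side tends to $N/p$ as $R\to\infty$. Now $N/p>(N-\alpha)/2=\beta$. Fix $\beta'\in(\beta,N/p)$, and then fix $R$ large. For large $j$, Lemma~\ref{lem:W} gives $-ru_j'/u_j\ge\beta'$ on $[\varepsilon_jR,1)$. Therefore
$$
u_j(1/2)\le\gamma_j(2\varepsilon_jR)^{\beta'}=(2R)^{\beta'}\varepsilon_j^{\beta'-\beta}\to0.
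$$
This contradicts the lower bound in \eqref{two}.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:LE}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:general} and Proposition~\ref{prop:bound} give statements 2 and 3. They also show that there are exactly two solutions for $\lambda<\Lambda$ close to $\Lambda$.

Suppose that a solution with $\lambda>0$ is degenerate. By Theorem~\ref{thm:index}, $\cP$ then has no eigenvalue greater than $1$. So $\spr\cP=1$ by Lemma~\ref{lem:fredholm}(a), and $\lambda=\Lambda$ by Lemma~\ref{lem:fold}(b). Hence $F_u$ is invertible at every solution with $0<\lambda<\Lambda$.

By Proposition~\ref{prop:bound} and Lemma~\ref{lem:fredholm}(b), the solutions with $\lambda$ in a compact subinterval of $(0,\Lambda)$ form a compact subset of $\mathbb R\times X^+$. The implicit function theorem now shows that the number of solutions is finite and locally constant on $(0,\Lambda)$. It is therefore equal to two on the whole interval.

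One of the two solutions is $u_\lambda$. The other one, $v_\lambda$, is strictly larger, because the kernel of $G$ is positive. Both are radially decreasing, by Lemma~\ref{lem:radial} and \eqref{hopf}. By Theorem~\ref{thm:general}, $u_\lambda$ has Morse index $0$ and $v_\lambda$ has index at least $1$. By Theorem~\ref{thm:index}, the index of $v_\lambda$ is exactly $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:LE}]
Existence follows from constrained minimization and the usual subcritical bootstrap, as in \cite[Section 4.1]{BCP}. Every solution satisfies $\cP u=pu$. By Theorem~\ref{thm:index}, it is therefore nondegenerate and has Morse index $1$.

For uniqueness, choose $q\in(0,1)$ with $q+\alpha>1$. By Lemmas~\ref{lem:green}(b) and~\ref{lem:z}, $z$ is comparable to $\varphi_1$, so $X=X_{\varphi_1}$. By \eqref{zero}, every solution with $\lambda=0$ lies in $X^+$. At such a solution $\cP$ is compact, by Lemma~\ref{lem:green}(a), and hence $F_u$ is invertible.

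Two different solutions for $\lambda=0$ would thus continue to two different solutions of \eqref{P} for small $\lambda>0$, both staying away from $0$. Since $u_\lambda\to0$ as $\lambda\to0$, Problem \eqref{P} would have three solutions, contrary to Theorem~\ref{thm:main}.
\end{proof}

\end{document}
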